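# A short variational proof of existence for the Cahn–Hilliard system with entropy balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli and Kurima proved global existence for a Cahn–Hilliard system coupled with an entropy balance, allowing a singular potential and a latent heat function of quadratic growth. Their proof uses three successive limits. We give a proof consisting of one minimization problem, three estimates and one limit. It treats the viscous and non-viscous cases together and gives all their bounds under weaker hypotheses.

## 1. The result

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded smooth domain with boundary $\Gamma$. Fix $T,c,\eta,\gamma>0$ and $\tau\ge0$, and put $Q=\Omega\times(0,T)$. We consider the system

$$
\begin{gathered}
\partial_t\big(c\ln\theta+\lambda(\varphi)\big)-\eta\Delta\theta=f,\qquad \partial_t\varphi-\Delta\mu=0,\\
\mu=\tau\partial_t\varphi-\gamma\Delta\varphi+\xi+\sigma'(\varphi)-\lambda'(\varphi)\theta,\qquad \xi\in\beta(\varphi)
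\end{gathered}
$$

in $Q$, with initial data $\theta_0,\varphi_0$ and boundary conditions

$$\eta\partial_\nu\theta+\alpha(\theta-\theta_\Gamma)=\partial_\nu\mu=\partial_\nu\varphi=0 .$$

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{v\in H^2(\Omega):\partial_\nu v=0\}$, with $V\subset H\subset V^*$ as usual. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We abbreviate $L^p(0,T;Y)$ and $H^1(0,T;Y)$ to $L^p(Y)$ and $H^1(Y)$. Our hypotheses are the following.

* **(H1)** $\beta=\partial\widehat\beta$, where $\widehat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous, with $\widehat\beta(0)=0$.
* **(H2)** $\sigma,\lambda\in C^1(\mathbb R)$, and $\sigma',\lambda'$ are Lipschitz with constant $L$.
* **(H3)** $f\in L^2(Q)$, $\alpha\in L^\infty(\Gamma)$ with $\operatorname{ess\,inf}\alpha>0$, and $0\le\theta_\Gamma\in L^2(\Gamma\times(0,T))$.
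* **(H4)** $\varphi_0\in V$, $\widehat\beta(\varphi_0)\in L^1(\Omega)$, and the mean $m_0$ of $\varphi_0$ lies in the interior of $D(\beta)$.
* **(H5)** $0<\theta_0\in L^1(\Omega)$ and $\ln\theta_0\in H$.

Define $A:V\to V^*$ and $g\in L^2(V^*)$ by

$$
\langle Aw,v\rangle=\eta(\nabla w,\nabla v)+\int_\Gamma\alpha wv,\qquad
\langle g,v\rangle=(f,v)+\int_\Gamma\alpha\theta_\Gamma v .
$$

**Theorem.** *Assume (H1)–(H5) and fix $\bar\tau>0$. For every $\tau\in[0,\bar\tau]$ there are functions $\theta,\mu,\varphi,\xi$, with $\theta>0$ a.e., such that, with $s=c\ln\theta+\lambda(\varphi)$,*

$$\partial_ts+A\theta=g\quad\text{in }V^*,\text{ a.e. in }(0,T),\tag{1}$$

$$\langle\partial_t\varphi,v\rangle+(\nabla\mu,\nabla v)=0\quad\text{for all }v\in V,\text{ a.e. in }(0,T),\tag{2}$$

$$\mu=\tau\partial_t\varphi-\gamma\Delta\varphi+\xi+\sigma'(\varphi)-\lambda'(\varphi)\theta,\quad\xi\in\beta(\varphi)\quad\text{a.e. in }Q,\tag{3}$$

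$$s(0)=c\ln\theta_0+\lambda(\varphi_0),\qquad\varphi(0)=\varphi_0.\tag{4}$$

*For a constant $M$ depending only on the data and $\bar\tau$, they satisfy*

$$
\begin{aligned}
&\|\theta\|_{L^2(V)}+\|\mu\|_{L^2(V)}+\|\xi\|_{L^2(H)}+\|\varphi\|_{H^1(V^*)\cap L^\infty(V)\cap L^2(W)}+\|\sqrt\tau\,\partial_t\varphi\|_{L^2(H)}\\
&\qquad+\|s\|_{H^1(V^*)\cap L^\infty(H)}+\|\ln\theta\|_{L^\infty(H)}+\|\lambda(\varphi)\|_{L^\infty(H)}\le M .
\end{aligned}\tag{5}
$$

*If $\tau>0$, then also $\ln\theta,\lambda(\varphi)\in H^1(V^*)$, $(\ln\theta)(0)=\ln\theta_0$, and*

$$\|\partial_t\ln\theta\|_{L^2(V^*)}+\|\partial_t\lambda(\varphi)\|_{L^2(V^*)}\le M(1+\tau^{-1/2}).\tag{6}$$

### Previous results

Gilardi and Rocca [GR] studied this system with a Dirichlet condition for $\theta$. As explained in [CK], they require $\lambda$ to be Lipschitz when $\tau=0$, and they derive the estimates on the problem itself, without implementing an approximation.

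The best previous result, and the only complete proof I know of, is due to Colli and Kurima [CK, Theorems 2.1 and 2.2]. It is the theorem above under two additional assumptions:

* $\widehat\beta(r)/r^2\to\infty$ as $|r|\to\infty$;
* $\theta_0$ and $\theta_\Gamma$ are bounded above and bounded away from zero.

Related nonconserved systems are treated in [CC, Ku], also by nested approximations.

### What is new

The main contribution is a simpler proof, which also removes these two assumptions.

| | Proof in [CK] | This proof |
|---|---|---|
| Limits | $h\to0$, then $\varepsilon\to0$, then $\tau\to0$ | $h\to0$ |
| One time step | two monotone problems and a contraction | one minimization |
| Step size $h$ | small in terms of $\varepsilon$ and $\tau$ | unrestricted |
| Truncation of $\lambda$, extra term $h\partial_t\mu$ | used | not used |
| Energy estimate | testing the three equations | comparison with the previous step |

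We use $u=\ln\theta$ and $\varphi$ as unknowns. Apart from the term $\sigma$, which we treat explicitly in time, the internal energy is then convex and does not contain $\lambda$. The coupling occurs only in the distance between successive states, where $\lambda(\varphi)$ is a compact term even if $\lambda$ grows quadratically. The scheme contains the exact increment of $s$, so no discrete chain rule for $\lambda(\varphi)$ is needed. All bounds in (5) can therefore be proved directly for the scheme, even when $\tau=0$.

The scheme is a minimizing movement in the sense of De Giorgi (see [AGS]). Bonetti and Rocca [BR] used incremental minimization of a quadratically regularized internal energy for phase field systems. Their existence theorem concerns nonconserved dynamics. They discuss the entropy model formally, for $\lambda$ Lipschitz on $D(\beta)$, and leave the Cahn–Hilliard case aside. The mean value argument in our second estimate is classical [KNP, GMS]. Testing with $s$ in our third estimate is taken from [CK]. No result of these papers is used below.

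## 2. Notation and standard tools

The letter $C$ denotes constants that depend only on the data and $\bar\tau$. They never depend on $\tau$, the time step $h$, or the step number $n$.

The operator $A$ is symmetric and coercive on $V$. Hence $\|z\|_*^2=\langle z,A^{-1}z\rangle$ defines an equivalent norm on $V^*$.

For $z\in H$ with mean zero, let $\mathcal Nz\in V$ be the function with mean zero such that $(\nabla\mathcal Nz,\nabla v)=(z,v)$ for all $v\in V$. Put

$$|z|_\tau^2=(\mathcal Nz+\tau z,z)=\|\nabla\mathcal Nz\|^2+\tau\|z\|^2 .$$

The definition and Poincaré's inequality give

$$|(z,v)|\le|z|_\tau\|\nabla v\|\quad(v\in V),\qquad \|z\|_{V^*}+\|\mathcal Nz\|_V+\sqrt\tau\,\|z\|\le C|z|_\tau.\tag{7}$$

By (H2), for $v,w\in L^4(\Omega)$,

$$\|\lambda'(v)\|_4\le C(1+\|v\|_4),\qquad\|\lambda(v+w)-\lambda(v)-\lambda'(v)w\|\le\tfrac L2\|w\|_4^2.\tag{8}$$

Thus $\lambda:L^4(\Omega)\to H$ is differentiable, and Lipschitz on bounded sets. Since $d\le3$, the embedding $V\subset L^4(\Omega)$ is compact and $W\subset L^\infty(\Omega)$.

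We also use five standard facts.

**(F1) Composition.** Let $\ell:\mathbb R\to\mathbb R$ be Lipschitz and $v\in V$. Then $\ell(v)\in V$, $|\nabla\ell(v)|\le\operatorname{Lip}(\ell)|\nabla v|$, and $\ell(v)|_\Gamma=\ell(v|_\Gamma)$. If $\ell$ is nondecreasing, then $\nabla\ell(v)\cdot\nabla v\ge0$.

**(F2) Neumann regularity.** If $w\in V$, $k\in H$ and $(\nabla w,\nabla v)=(k,v)$ for all $v\in V$, then $w\in W$, $-\Delta w=k$ and $\|w\|_W\le C(\|k\|+\|w\|)$.

**(F3) Moreau envelope** [B, Ch. II]. The function $\widehat\beta_h(r)=\min_y\{\widehat\beta(y)+|r-y|^2/(2h)\}$ is convex and $C^1$, with $0\le\widehat\beta_h\le\widehat\beta$. Its derivative $\beta_h$ is Lipschitz, and $\beta_h(r)\in\beta(r-h\beta_h(r))$.

**(F4) Compactness** [S, Corollary 4]. Let $Y_0\subset Y\subset Y_1$ be continuous embeddings of Banach spaces, the first one compact. Then bounded subsets of $L^\infty(Y_0)\cap H^1(Y_1)$ are relatively compact in $C([0,T];Y)$.

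**(F5) Minty's argument.** Let $b$ be a maximal monotone graph in $\mathbb R^2$. Suppose that $y_k\in b(x_k)$ a.e., that $x_k\rightharpoonup x$ and $y_k\rightharpoonup y$ in $L^2(Q)$, and that $\int_Qx_ky_k\to\int_Qxy$. Then $y\in b(x)$ a.e.

To see (F5), put $x'=(I+b)^{-1}(x+y)\in L^2(Q)$ and $y'=x+y-x'\in b(x')$. Then $0\le\int_Q(y_k-y')(x_k-x')\to-\int_Q|x-x'|^2$, so $x=x'$ and $y=y'$.

## 3. The scheme

Fix $\tau\in[0,\bar\tau]$ and $h=T/N$, with $N\in\mathbb N$. Let $f_n,\theta_{\Gamma,n},g_n$ be the averages of $f,\theta_\Gamma,g$ over $I_n=((n-1)h,nh]$. Write $\delta z_n=(z_n-z_{n-1})/h$.

On the closed affine space $X=\{(u,\varphi)\in H\times V:\varphi\text{ has mean }m_0\}$ define

$$E(u,\varphi)=\int_\Omega\Big(ce^u+\frac{ch}2u^2+\frac\gamma2|\nabla\varphi|^2+\widehat\beta_h(\varphi)\Big)\in[0,\infty].$$

We start from $u_0=\ln\theta_0$ and $\varphi_0$, and write

$$E_n=E(u_n,\varphi_n),\qquad s_n=cu_n+\lambda(\varphi_n).$$

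By (H4), (H5) and (F3), $E_0+\|s_0\|\le C$. For $n=1,\dots,N$, let $(u_n,\varphi_n)$ be a minimizer over $X$ of

$$
\begin{aligned}
J_n(u,\varphi)={}&E(u,\varphi)+\big(\sigma'(\varphi_{n-1}),\varphi-\varphi_{n-1}\big)\\
&+\frac1{2h}|\varphi-\varphi_{n-1}|_\tau^2+\frac1{2h}\big\|cu+\lambda(\varphi)-s_{n-1}-hg_n\big\|_*^2 .
\end{aligned}
$$

### Existence of a minimizer

Suppose that $E_{n-1}<\infty$. Then

$$J_n(u_{n-1},\varphi_{n-1})=E_{n-1}+\tfrac h2\|g_n\|_*^2<\infty.\tag{9}$$

Put $K=2L^2/\gamma$. By (7), (F1) and Young's inequality,

$$
\big|\big(\sigma'(\varphi_{n-1}),\varphi-\varphi_{n-1}\big)\big|\le L\|\nabla\varphi_{n-1}\|\,|\varphi-\varphi_{n-1}|_\tau\le\frac1{4h}|\varphi-\varphi_{n-1}|_\tau^2+KhE_{n-1}.\tag{10}
$$

Hence $J_n\ge E-KhE_{n-1}$, and by Poincaré's inequality minimizing sequences are bounded in $H\times V$.

The first three terms of $J_n$ are convex and lower semicontinuous (for $E$, by Fatou's lemma), so they are weakly lower semicontinuous. For the last term, note that weak convergence of $\varphi$ in $V$ implies strong convergence of $\lambda(\varphi)$ in $H$. So this term is also sequentially weakly lower semicontinuous. A minimizer therefore exists, and $E_n<\infty$.

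### The Euler–Lagrange equations

Define $\theta_n\in V$ as the solution of

$$\delta s_n+A\theta_n=g_n.\tag{11}$$

Regard the last term of $J_n$ as a function of $s=cu+\lambda(\varphi)\in H$. Since $s_n-s_{n-1}-hg_n=-hA\theta_n$, its value at $s_n$ is $\frac h2\langle A\theta_n,\theta_n\rangle$, and its derivative there is $z\mapsto-(\theta_n,z)$.

First vary $u$ in a direction $v\in L^\infty(\Omega)$. We may differentiate under the integral because $e^{u_n}\in L^1(\Omega)$. This gives $c\int_\Omega(e^{u_n}+hu_n-\theta_n)v=0$, that is,

$$\theta_n=e^{u_n}+hu_n.\tag{12}$$

The map $r\mapsto e^r+hr$ is a bijection of $\mathbb R$ with an increasing Lipschitz inverse. By (F1), for $n\ge1$,

$$u_n\in V,\qquad\nabla\theta_n\cdot\nabla u_n\ge0,\qquad\text{and (12) also holds on }\Gamma.\tag{13}$$

Next vary $\varphi$ in a direction $v\in V$ with mean zero. Using (8), we get

$$\gamma(\nabla\varphi_n,\nabla v)+(\xi_n,v)=(q_n,v),$$

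where $\xi_n=\beta_h(\varphi_n)$ and

$$q_n=\lambda'(\varphi_n)\theta_n-\sigma'(\varphi_{n-1})-\tau\delta\varphi_n-\mathcal N\delta\varphi_n\in H .$$

Let $\kappa_n$ be the mean of $\xi_n-q_n$. With $q_n+\kappa_n$ in place of $q_n$, the identity holds for constant $v$ too, and hence for all $v\in V$. By (F2), $\varphi_n\in W$ and

$$-\gamma\Delta\varphi_n+\xi_n=q_n+\kappa_n.\tag{14}$$

Setting $\mu_n=\kappa_n-\mathcal N\delta\varphi_n$, we obtain

$$(\delta\varphi_n,v)+(\nabla\mu_n,\nabla v)=0\quad\text{for all }v\in V,\tag{15}$$

$$\mu_n=\tau\delta\varphi_n-\gamma\Delta\varphi_n+\xi_n+\sigma'(\varphi_{n-1})-\lambda'(\varphi_n)\theta_n.\tag{16}$$

## 4. Three estimates

Sums run over $1\le n\le N$ and maxima over $0\le n\le N$. By Jensen's inequality,

$$\sum h\big(\|g_n\|_*^2+\|f_n\|^2+\|\theta_{\Gamma,n}\|_{L^2(\Gamma)}^2\big)\le C.$$

### First estimate: the energy

Minimality gives $J_n(u_n,\varphi_n)\le J_n(u_{n-1},\varphi_{n-1})$. By (9) and (10), this implies

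$$E_n+\frac h4|\delta\varphi_n|_\tau^2+\frac h2\langle A\theta_n,\theta_n\rangle\le(1+Kh)E_{n-1}+\frac h2\|g_n\|_*^2 .$$

Iteration yields $\max E_n\le e^{KT}\big(E_0+\sum h\|g_n\|_*^2\big)\le C$. Summing the inequality over $n$ then bounds the other two terms on its left. With Poincaré's inequality and (8), we conclude that

$$\max\big(\|\varphi_n\|_V+\|\lambda(\varphi_n)\|+\|\lambda'(\varphi_n)\|_4\big)+\sum h\big(\|\theta_n\|_V^2+|\delta\varphi_n|_\tau^2\big)\le C.\tag{17}$$

### Second estimate: the chemical potential

By Hölder's inequality, (7) and (17),

$$\|q_n\|\le C\big(1+\|\theta_n\|_V+|\delta\varphi_n|_\tau\big),\qquad\text{so}\qquad\sum h\|q_n\|^2\le C.$$

Choose $\rho>0$ with $m_0\pm\rho\in D(\beta)$. Convexity and $0\le\widehat\beta_h\le\widehat\beta$ give $\xi_n(m_0\pm\rho-\varphi_n)\le\widehat\beta(m_0\pm\rho)$ for both signs. Hence, pointwise,

$$\rho|\xi_n|\le\xi_n(\varphi_n-m_0)+C.$$

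Test (14) with $\varphi_n-m_0$. The constant $\kappa_n$ drops out, so

$$\rho\|\xi_n\|_1\le(q_n,\varphi_n-m_0)+C\le C(1+\|q_n\|).$$

The definition of $\kappa_n$ now gives $|\kappa_n|\le C(1+\|q_n\|)$.

By (F1), $(-\Delta\varphi_n,\xi_n)=(\nabla\varphi_n,\nabla\beta_h(\varphi_n))\ge0$. Taking the squared norm of (14) therefore yields

$$\gamma^2\|\Delta\varphi_n\|^2+\|\xi_n\|^2\le\|q_n+\kappa_n\|^2\le C(1+\|q_n\|^2).$$

Finally, since $\varphi_n\in W\subset L^\infty(\Omega)$, the chain rule gives $\lambda(\varphi_n)\in V$ and

$$\|\nabla\lambda(\varphi_n)\|\le\|\lambda'(\varphi_n)\|_4\|\nabla\varphi_n\|_4\le C\|\varphi_n\|_W.$$

Together with (F2), (7) and (17), these bounds prove

$$\sum h\big(\|\mu_n\|_V^2+\|\xi_n\|^2+\|\varphi_n\|_W^2+\|\lambda(\varphi_n)\|_V^2\big)\le C.\tag{18}$$

### Third estimate: the entropy

For $n\ge1$ we have $s_n=cu_n+\lambda(\varphi_n)\in V$, so we may test (11) with $s_n$:

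$$(\delta s_n,s_n)=(f_n,s_n)-\eta(\nabla\theta_n,\nabla s_n)+\int_\Gamma\alpha(\theta_{\Gamma,n}-\theta_n)s_n .$$

Consider the contribution of $cu_n$ to the last two terms. The gradient term is nonpositive by (13). On $\Gamma$, identity (12) gives $\theta_nu_n\ge u_ne^{u_n}\ge-1$. It also gives $u_n\le|\theta_n|$, because $u_n\le e^{u_n}\le\theta_n$ wherever $u_n\ge0$. Since $\theta_{\Gamma,n}\ge0$, it follows that

$$(\theta_{\Gamma,n}-\theta_n)u_n\le\theta_{\Gamma,n}|\theta_n|+1\quad\text{on }\Gamma.$$

We bound the contribution of $\lambda(\varphi_n)$ by the Cauchy–Schwarz and trace inequalities. As $\|s_n\|^2-\|s_{n-1}\|^2\le2h(\delta s_n,s_n)$, we obtain

$$\|s_n\|^2-\|s_{n-1}\|^2\le2h\|f_n\|\|s_n\|+Ch\big(1+\|\theta_n\|_V^2+\|\theta_{\Gamma,n}\|_{L^2(\Gamma)}^2+\|\lambda(\varphi_n)\|_V^2\big).$$

Let $S=\max\|s_n\|$, and sum up to an index at which the maximum is attained. By (17) and (18), $S^2\le CS+C$, so $S\le C$. Since $cu_n=s_n-\lambda(\varphi_n)$ and $\delta s_n=g_n-A\theta_n$, we have proved

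$$\max\big(\|s_n\|+\|u_n\|\big)+\sum h\|\delta s_n\|_*^2\le C.\tag{19}$$

## 5. The limit

For a sequence $(z_n)$, let $\bar z_h=z_n$ and $\underline z_h=z_{n-1}$ on $I_n$. Let $\tilde z_h$ be the piecewise affine function with $\tilde z_h(nh)=z_n$, so that $\partial_t\tilde z_h=\delta z_n$ on $I_n$. All limits below are taken along a subsequence $h\to0$.

### Compactness

By (7), (17) and (19), $\tilde\varphi_h$ is bounded in $L^\infty(V)\cap H^1(V^*)$, and $\tilde s_h$ is bounded in $L^\infty(H)\cap H^1(V^*)$. By (F4), we may assume that

$$\tilde\varphi_h\to\varphi\ \text{ in }C([0,T];L^4(\Omega)),\qquad\tilde s_h\to s\ \text{ in }C([0,T];V^*).$$

In particular, (4) holds.

The value of a piecewise constant interpolant at time $t$ is the value of the affine one at a time within $h$ of $t$. Since the limits are uniformly continuous, $\bar\varphi_h,\underline\varphi_h\to\varphi$ in $L^\infty(L^4(\Omega))$ and $\bar s_h\to s$ in $L^\infty(V^*)$. By (H2) and (8), it follows that

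$$
\begin{gathered}
\lambda(\bar\varphi_h)\to\lambda(\varphi)\ \text{ in }L^\infty(H),\qquad
\bar u_h\to u:=\frac{s-\lambda(\varphi)}c\ \text{ in }L^\infty(V^*),\\
\lambda'(\bar\varphi_h)\to\lambda'(\varphi)\ \text{ and }\ \sigma'(\underline\varphi_h)\to\sigma'(\varphi)\ \text{ in }L^\infty(L^4(\Omega)).
\end{gathered}\tag{20}
$$

By (7) and (17)–(19), we may also assume the weak convergences

$$
\begin{aligned}
&\bar\theta_h\rightharpoonup\theta,\quad\bar\mu_h\rightharpoonup\mu&&\text{in }L^2(V),\\
&\bar\varphi_h\rightharpoonup\varphi&&\text{in }L^2(W),\\
&\bar\xi_h\rightharpoonup\xi,\quad\bar u_h\rightharpoonup u,\quad\sqrt\tau\,\partial_t\tilde\varphi_h\rightharpoonup\sqrt\tau\,\partial_t\varphi&&\text{in }L^2(H),\\
&\partial_t\tilde s_h\rightharpoonup\partial_ts,\quad\partial_t\tilde\varphi_h\rightharpoonup\partial_t\varphi&&\text{in }L^2(V^*).
\end{aligned}
$$

Weak and weak-$*$ lower semicontinuity of norms gives (5), with $u$ in place of $\ln\theta$.

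### The equations

By (20), $\lambda'(\bar\varphi_h)\bar\theta_h\rightharpoonup\lambda'(\varphi)\theta$ in $L^2(H)$. The time averages $\bar g_h$ converge to $g$ in $L^2(V^*)$. Hence (11), (15) and (16) pass to the limit, giving (1), (2) and the equation in (3).

By (F3), $\bar\xi_h\in\beta(\bar\varphi_h-h\bar\xi_h)$, and $\bar\varphi_h-h\bar\xi_h\to\varphi$ strongly in $L^2(Q)$. So (F5) gives $\xi\in\beta(\varphi)$.

By (12), $e^{\bar u_h}=\bar\theta_h-h\bar u_h\rightharpoonup\theta$ in $L^2(Q)$. Since $\bar u_h$ converges strongly in $L^2(V^*)$ and $\bar\theta_h$ converges weakly in $L^2(V)$,

$$\int_Q\bar u_he^{\bar u_h}=\int_0^T\langle\bar u_h,\bar\theta_h\rangle\,dt-h\int_Q\bar u_h^2\ \longrightarrow\ \int_Qu\theta .$$

The exponential is continuous and increasing on $\mathbb R$, so its graph is maximal monotone. By (F5), $\theta=e^u$. Thus $\theta>0$ a.e., $u=\ln\theta$ and $s=c\ln\theta+\lambda(\varphi)$. This proves (1)–(5) for every $\tau\in[0,\bar\tau]$.

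### The additional assertions for $\tau>0$

Now $\varphi\in H^1(H)$, so $t\mapsto\varphi(x,t)$ is absolutely continuous for a.e. $x$, and $\partial_t\lambda(\varphi)=\lambda'(\varphi)\partial_t\varphi$. For $v\in V$,

$$\Big|\int_\Omega\lambda'(\varphi)\,\partial_t\varphi\,v\Big|\le\|\lambda'(\varphi)\|_4\,\|\partial_t\varphi\|\,\|v\|_4\le C\|\partial_t\varphi\|\,\|v\|_V .$$

By (5), $\|\partial_t\lambda(\varphi)\|_{L^2(V^*)}\le C\tau^{-1/2}$. The identity $c\ln\theta=s-\lambda(\varphi)$ then gives $\ln\theta\in H^1(V^*)$ and, after enlarging $M$, the bound (6). Together with (4), it gives $(\ln\theta)(0)=\ln\theta_0$. The theorem is proved. $\qquad\blacksquare$
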